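\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\ord{{\rm ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1:}}{$\Box$\vspace{2ex}}

\title{Pillai's equation on average for exponents with a common factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m<n$ be positive integers with a common factor. We determine asymptotics for the number of solutions in positive integers of $0<|ax^m-by^n|\leq X$, with no restriction on the size of $x$ and $y$. The result is unconditional, the error term saves a power of $X$, and its constant is effective. The same holds for a general class of weighted homogeneous polynomials, which extends Mahler's theorem on Thue inequalities. As a consequence, we count the integers up to $X$ of the form $ax^2-by^n$ for every even $n\geq4$.

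The main case is $\gcd(m,n)=2$, where Roth's theorem gives no bound on the solutions. Here we prove that all but $O(X^{2/(mn)+\epsilon})$ of the solutions are bounded by a fixed power of $X$.
\end{abstract}

\section{Introduction}

Fix positive integers $a$ and $b$, and exponents $m,n\geq2$ with $mn>4$. Pillai's equation
\begin{equation}\label{eqpillai}
ax^m-by^n=k
\end{equation}
has finitely many integral solutions for each $k\neq0$, by Siegel's theorem. The region $|ax^m-by^n|\leq X$ of the positive quadrant is unbounded, but its area is a finite multiple of $X^{1/m+1/n}$. It is natural to ask whether this area gives the total number of solutions with $0<|k|\leq X$.

When $m=n$ and the form is irreducible, the answer is yes by a theorem of Mahler \cite{Mah}, which applies to every irreducible binary form of degree at least $3$. Thunder \cite{Thu} extended this to decomposable forms, and the integers represented were counted by Bennett--Dummigan--Wooley \cite{BDW} and Stewart--Xiao \cite{SX}. For unequal exponents, most attention has gone to $x^2-y^3$. Improving on Elkies \cite{Elk} and Young \cite{You}, Chan--Koymans \cite{CK} obtain the expected count of the solutions with $y\leq X^{8/3-\delta}$, and remove this restriction under the $abc$ conjecture.

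The size of the solutions is governed by $d=\gcd(m,n)$, the number of points at infinity on the curve \eqref{eqpillai}. The left side of \eqref{eqpillai} is a binary form of degree $d$ in $x^{m/d}$ and $y^{n/d}$. If $d\geq3$, then Roth's theorem bounds $x$ and $y$ by a power of $|k|$ (see Salami \cite{Sala} for general statements of this kind). If $d=2$, it gives nothing. This case includes the equations $ax^2-by^4=k$ studied by Ljunggren \cite{Lju}, and amounts to locating perfect powers among the solutions of a Pell equation. Linear forms in logarithms bound only $\log y$ by a power of $|k|$.

In this article, we answer the question for all unequal exponents with $d\geq2$. We work in the following generality. Let $p<q$ be coprime positive integers, let $d\geq2$, and set $m=dp$ and $n=dq$. Let $F$ be an integral binary form of degree $d$ with nonzero discriminant and $F(1,0)F(0,1)\neq0$. Define
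\begin{equation*}
f(x,y):=F(x^p,y^q),\qquad
\cS(X):=\{(x,y)\in\Z_{>0}^2:0<|f(x,y)|\leq X\}.
\end{equation*}
Let $N^\pm(X)$ be the number of elements of $\cS(X)$ with $\pm f>0$, and let $c^\pm$ be the area of $\{(x,y)\in\R_{>0}^2:0<\pm f(x,y)\leq1\}$. Our main result is the following.

\begin{theorem}\label{thmain}
For every $\epsilon>0$, we have
\begin{equation*}
N^\pm(X)=c^\pm X^{1/m+1/n}+O_{f,\epsilon}\bigl(X^{1/m}+X^{2/\sqrt{mn}+\epsilon}\bigr),
\end{equation*}
where the implied constant is effectively computable.
\end{theorem}

Since $m\neq n$, we have $2/\sqrt{mn}<1/m+1/n$. For $f=ax^m-by^n$, the areas are given in terms of the beta function by
\begin{equation*}
c^+=\frac{{\rm B}\bigl(\frac1n,1-\frac1m-\frac1n\bigr)}{(m+n)\,a^{1/m}b^{1/n}},\qquad
c^-=\frac{{\rm B}\bigl(\frac1m,1-\frac1m-\frac1n\bigr)}{(m+n)\,a^{1/m}b^{1/n}}.
\end{equation*}
When $m=2$, we also count the soluble equations.

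\begin{corollary}\label{corvalues}
Let $n\geq4$ be even. There exists $\delta>0$ such that the number of integers $k$ with $0<\pm k\leq X$, for which $ax^2-by^n=k$ has an integral solution, is $c^\pm X^{1/2+1/n}+O(X^{1/2+1/n-\delta})$.
\end{corollary}

Theorem \ref{thmain} rests on two bounds for the number of lattice points far out in the cusps of the region $|f|\leq X$. The first concerns solutions of polynomial size.

\begin{theorem}\label{thpoly}
For all positive constants $C$ and $\epsilon$, we have
\begin{equation*}
\#\{(x,y)\in\cS(X):X^{2/n}\leq y\leq X^C\}\ll_{f,C,\epsilon}X^{2/\sqrt{mn}+\epsilon}.
\end{equation*}
\end{theorem}

The second concerns all the remaining solutions when $d=2$, and is the main new ingredient.

\begin{theorem}\label{thlarge}
Assume that $d=2$. For every $\epsilon>0$, there is an effectively computable $C$ such that
\begin{equation*}
\#\{(x,y)\in\cS(X):y>X^C\}\ll_{f,\epsilon}X^{2/(mn)+\epsilon}.
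\end{equation*}
\end{theorem}

The $abc$ conjecture implies that every solution of \eqref{eqpillai} is bounded by a power of $2|k|$. Proofs of $abc$ and of a form of Vojta's conjecture were announced by OpenAI in December 2026, and are reported in \cite[\S1.6]{BS} to be under examination. Granting $abc$, the asymptotic formula for $ax^m-by^n$ follows from Theorem \ref{thpoly} alone, with a constant that is effective if the one in $abc$ is. We make no use of these announcements, and all our constants are effective. Our method does not reach coprime exponents.

We next outline the proofs. Theorem \ref{thpoly} is an application of the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB}, in the global form due to Salberger \cite{Sal}. That method treats one dyadic range of $y$ at a time. It cannot give Theorem \ref{thlarge}, where the number of such ranges is a large power of $X$.

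To prove Theorem \ref{thlarge}, we construct one auxiliary polynomial that vanishes at solutions of many different equations $f=k$. Let $s$ be a function with a simple pole at the cusp. The curve $f=k$ has two conjugate points at infinity, so about $2E$ independent polynomials grow at most like $s^E$ on it. The box principle yields a combination of them which just fails to be small at a given solution. This reflects the exponent $2$ in Roth's theorem.

We gain the missing amount by attaching to each solution a third coordinate $z=\lceil s\rceil$. There are polynomials $\Psi_l(x,y,z)$, monic of arbitrary degree $l$ in $z$, whose growth along $z=s+O(1)$ is bounded by a fixed power of $s$. Once $z-s$ is confined to a short interval, these give a saving proportional to $l$, and we may take $l$ as large as the height of the solutions demands. Integer or rational approximations to $\sqrt y$ also appear in the study of $x^2-y^3$ in \cite{Elk,CK}, through polynomials of bounded degree. Geometrically, our $\Psi_l$ are functions on a nontrivial $\mathbb G_a$-torsor over the curve, like those on the universal vector extension of an elliptic curve. The nontriviality of this torsor and Dyson's lemma then bound the number of points at which the auxiliary polynomial can vanish to high order.

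The plan of the paper is as follows. We prove Theorem \ref{thpoly} in \S2. The polynomials $\Psi_l$ are constructed in \S3, the auxiliary polynomial in \S4, and the zero estimate is proved in \S5. In \S6, we put these together to obtain Theorem \ref{thlarge}. Theorem \ref{thmain} and Corollary \ref{corvalues} are deduced in \S7. Implied constants may always depend on $f$.

\section{Solutions of polynomial size}

We begin with two remarks that are used throughout. First, the {\it dilation} $(x,y)\mapsto(\lambda^qx,\lambda^py)$ multiplies $f$ by $\lambda^{dpq}$. Call $(x,y)\in\Z_{>0}^2$ {\it primitive} if no prime $\ell$ satisfies $\ell^q\mid x$ and $\ell^p\mid y$. Every pair is the dilate, by a positive integer, of a unique primitive pair. This primitive pair is determined by $x^p/y^q$.

Second, let $X$ be large, and let $(x,y)\in\cS(X)$ with $y\geq X^{2/n}$. Then $|F(x^p/y^q,1)|\leq X/y^n\leq1/X$. Since the roots of $F(U,1)$ are simple and nonzero, one of them, $\theta$, is real and positive and satisfies
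\begin{equation}\label{eqnear}
0<|x^p-\theta y^q|\ll Xy^{-q(d-1)}\leq1.
\end{equation}
In particular, there are $O(1)$ values of $x$ for each such $y$. If $\theta$ is rational, then \eqref{eqnear} forces $y\ll X^{2/n}$.

We deduce Theorem \ref{thpoly} from the following result.

\begin{proposition}\label{propdet}
Let $L_1$ and $L_2$ be linearly independent integral combinations of $x^p$ and $y^q$. Let $B\geq2$, and let $S\subset\Z^2\cap[1,B^C]^2$ be a set of points with distinct $y$-coordinates, on which $|L_1|,|L_2|\leq B$. Then $\#S\ll_{C,\epsilon}B^{2/\sqrt{pq}+\epsilon}$, uniformly in $L_1$ and $L_2$.
\end{proposition}

The proof follows the arguments of \cite{HB} and \cite{Sal}. They are short in our setting, and we give them in full. Set $K=B^{1/\sqrt{pq}+\epsilon}$.

\begin{lemma}\label{lemsurface}
Let $Q\leq K$ be a power of $2$. The points of $S$ in any one class modulo $Q$ lie on a curve of degree $O(K/Q)$.
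\end{lemma}
\begin{proof}
Let $\Delta=\lceil\Delta_0K/Q\rceil$, where $\Delta_0$ is a large constant. The $N=pq\binom{\Delta+2}{2}$ polynomials
\begin{equation*}
x^{j_1}y^{j_2}L_1^{i_1}L_2^{i_2}\qquad(j_1<p,\ \ j_2<q,\ \ i_1+i_2\leq\Delta)
\end{equation*}
are linearly independent, since $\Q[L_1,L_2]=\Q[x^p,y^q]$. It suffices to show that the determinant $\mathcal D$ of their values at any $N$ points of the class is zero. The mean of $i_1+i_2$ is $2\Delta/3$, so if $\mathcal D\neq0$, then
\begin{equation}\label{equpper}
N^{-1}\log|\mathcal D|\leq\tfrac23\Delta\log B+\log N+O(\log B).
\end{equation}

Let $\sigma(N)=\frac{2\sqrt2}{3}N^{3/2}+O(N)$ be the least possible sum of the degrees of $N$ distinct monomials in two variables. Taylor expansion about one of the points shows that $Q^{\sigma(N)}\mid\mathcal D$. For an odd prime $\ell$, suppose that $N_c$ of the points lie in the class $c$ modulo $\ell$. Laplace expansion shows in the same way that the $\ell$-adic valuation of $\mathcal D$ is at least $\sum_c\sigma(N_c)$. As there are $\ell^2$ classes, this is at least $\frac{2\sqrt2}{3}N^{3/2}/\ell-O(N)$ by convexity. Summing over $\ell\leq\sqrt N$ gives
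\begin{equation*}
N^{-1}\log|\mathcal D|\geq\tfrac23\sqrt{2N}\bigl(\log(Q\sqrt N)-O(1)\bigr)-O(\log Q)
\geq\tfrac23\sqrt{pq}\,\Delta\log K-O(\log B),
\end{equation*}
because $Q\sqrt N\geq\Delta_0K$. This contradicts \eqref{equpper} when $\Delta_0$ is large.
\end{proof}

\begin{lemma}\label{lemcurve}
An absolutely irreducible curve $Z$ of bounded degree contains $O(B^{1/q+\epsilon})$ points of $S$.
\end{lemma}
\begin{proof}
We may assume that $Z$ contains more than $(\deg Z)^2$ points of $S$. These determine its equation, which therefore has integer coefficients of size $B^{O(1)}$. Since $y$ is not constant on $Z$, the function $y^q$ has a pole of order at least $q$. So does one of the $L_i$, which we call $L$. Thus $e:=[\Q(Z):\Q(L)]\geq q$.

Choose a basis of this extension consisting of monomials of bounded degree, and multiply it by $L^i$ for $0\leq i<I$. This gives $N=eI$ polynomials that are linearly independent on $Z$. The determinant of their values at $N$ points of $S\cap Z$ is at most $N!\,B^{NI/2+O(N)}$ in absolute value. If the points have the same nonsingular reduction modulo a prime $\ell$, then expansion in a local parameter shows that the determinant is divisible by $\ell^{N(N-1)/2}$. Hence it vanishes if $\ell\geq cB^{1/q+\epsilon}$, for large constants $I$ and $c$.

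For such $\ell$, B\'ezout's theorem shows that each of the $O(\ell)$ nonsingular classes contains $O(1)$ points. The gradient at a nonsingular point of $S\cap Z$ is a nonzero integer vector of size $B^{O(1)}$. It is therefore nonzero modulo one of the first $O(1)$ primes exceeding $cB^{1/q+\epsilon}$. As $Z$ has $O(1)$ singular points, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propdet}]
For each $2^i\leq K$ and each class modulo $2^i$, fix a curve as in Lemma \ref{lemsurface}. Given a point of $S$, choose for each $i$ an absolutely irreducible component $Z_i$, passing through it, of the curve attached to its class. By B\'ezout's theorem, each class modulo $2^{i+1}$ contains $O(K^2/4^i)$ points with $Z_i\neq Z_{i+1}$. This accounts for $O(K^2\log 2K)$ points in all.

For every other point, $Z_0$ equals the last $Z_i$, and so has bounded degree. There are $O(K)$ possibilities for $Z_0$. Each contains $O(K)$ points by Lemma \ref{lemcurve}, since $q\geq\sqrt{pq}$.
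\end{proof}

\begin{proof}[Proof of Theorem \ref{thpoly}]
Rational roots $\theta$ contribute $O(X^{2/n})$ solutions. Fix an irrational root $\theta$ and a range $Y\leq y<2Y$ with $X^{2/n}\leq Y\leq X^C$. By \eqref{eqnear}, the vectors $(U,V)=(x^p,y^q)$ lie in a parallelogram
\begin{equation*}
\Pi:\quad|V|\leq(2Y)^q,\qquad|U-\theta V|\leq cXY^{-q(d-1)}.
\end{equation*}
Let $\lambda_1\leq\lambda_2$ be its successive minima. In a reduced basis of $\Z^2$, the points of $\Pi$ have coordinates $L_1,L_2\ll1/\lambda_1$.

If $d=2$, then a nonzero lattice point of $\lambda_1\Pi$ satisfies $1\leq|F(U,V)|\ll\lambda_1^2X$, so $1/\lambda_1\ll X^{1/d}$. If $d\geq3$, then $\Pi$ has area $O(XY^{-q(d-2)})=O(X^{1/d})$. Minkowski's second theorem again gives $1/\lambda_1\ll X^{1/d}$, unless $\lambda_2>1$. In this last case all the solutions have the same ratio $x^p/y^q$, and there are at most $X^{1/(dpq)}$ of them. In the other cases, Proposition \ref{propdet} applies with $B\asymp X^{1/d}$. Since $d\sqrt{pq}=\sqrt{mn}$, summing over $O(\log X)$ ranges completes the proof.
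\end{proof}

\section{Polynomials of bounded order along a cusp}

In \S3, \S4, and \S5, we assume that $F=(U-\theta V)(U-\theta'V)$ is a monic irreducible quadratic form with $\theta>0$. Give $x$, $y$, and a third variable $z$ the weights $q$, $p$, and $1$. The {\it weight} of a polynomial is the largest weight of its monomials, and homogeneity refers to these weights. Thus $f$ is homogeneous of weight $w:=2pq$, and is monic of degree $2p$ in $x$.

Choose integers $1\leq\alpha\leq p$ and $\beta\geq1$ with $q\alpha-p\beta=1$, and define
\begin{equation*}
u:=x^p/y^q,\qquad s:=x^\alpha/y^\beta,\qquad k:=f(x,y),\qquad\xi:=z-s.
\end{equation*}
Then $x=s^qu^{-\beta}$, $y=s^pu^{-\alpha}$, and $k/s^w=u^{-2q\alpha}F(u,1)$. For $u$ near $\theta$, the last equation is equivalent to $u=\phi(k/s^w)$, where $\phi$ is a convergent real power series with $\phi(0)=\theta$. Every $G\in\Q[x,y^{\pm1},z]$ therefore has an expansion
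\begin{equation*}
\widehat G(s,k,\xi):=G(s^q\phi^{-\beta},s^p\phi^{-\alpha},s+\xi)\in\R[k,\xi]((1/s)).
\end{equation*}
It is nonzero when $G$ is, because $s$, $k$, and $\xi$ are local coordinates. We define the {\it order} $\ord(G)$ to be the degree of $\widehat G$ in $s$. The order is additive on products, and $\ord(f)=0$. If $G$ is homogeneous of weight $N$, then each term $s^ok^i\xi^l$ of $\widehat G$ has $o+wi+l=N$. Hence the order of a polynomial is at most its weight, and is the largest of the orders of its homogeneous parts.

The purpose of this section is to prove the following result.

\begin{proposition}\label{proppsi}
There exist a constant $c_0$ and homogeneous polynomials $\psi_j\in\Z[x,y]$ of weight $j$ $($possibly zero$)$, with $\psi_0=1$, such that
\begin{equation*}
\Psi_l:=\sum_{j=0}^l\binom lj\psi_jz^{l-j}
\end{equation*}
has order less than $w$ for every $l\geq0$. For $j\geq1$, the absolute values of the coefficients of $\psi_j$ have sum at most $(2j)^{c_0j}$.
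\end{proposition}
\begin{proof}
Suppose that $\psi_0,\ldots,\psi_{j-1}$ have been defined, and let $t=\lfloor j/w\rfloor$. Division by $f^t$, as polynomials in $x$ over $\Z[y^{\pm1}]$, defines $g_j$ and $\psi_j$ by
\begin{equation*}
\sum_{i<j}\binom ji\psi_is^{j-i}=f^tg_j-\psi_j,\qquad\deg_x\psi_j<2pt.
\end{equation*}
Each monomial of $\psi_j$ has weight $j$, and its power of $x$ has weight less than $wt\leq j$. So $\psi_j\in\Z[x,y]$. Moreover $\chi_j:=\sum_{i\leq j}\binom ji\psi_is^{j-i}=f^tg_j$ has order at most $j-wt<w$. Substituting $z=s+\xi$ gives $\Psi_l=\sum_j\binom lj\chi_j\xi^{l-j}$, which proves the first claim.

For the second, fix $D\geq1$. Let $\|h\|$ be the sum of the absolute values of the coefficients of $h(\Lambda x,y)$, where $\Lambda=2cD$ and $c$ is the sum of the absolute values of the coefficients of $F$. For $t\leq D$, we have
\begin{equation*}
\|f^t-x^{2pt}\|\leq\Lambda^{2pt}\bigl((1+c/\Lambda)^t-1\bigr)\leq\|x^{2pt}\|.
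\end{equation*}
Thus no step of the long division increases the norm. For $j\leq D$, we obtain $\|\psi_j\|\leq\sum_{i<j}(D\Lambda^\alpha)^{j-i}\|\psi_i\|$, and so $\|\psi_j\|\leq(2D\Lambda^\alpha)^j$ by induction. Now take $D=j$.
\end{proof}

The next lemma shows that there are no unexpected polynomials of order zero. It fails for Pell's equation, where $p=q=1$.

\begin{lemma}\label{lemorder}
If $G\in\Q[x,y,z]$ does not belong to $\Q[f]$, then $\ord(G)\geq1$.
\end{lemma}
\begin{proof}
It suffices to treat $G$ homogeneous of weight $N\geq1$ and not divisible by $f$. A rational polynomial that vanishes on $x^p=\theta y^q$ also vanishes on the conjugate surface, and so is divisible by $f$. Hence
\begin{equation*}
g(s,z):=G(\theta^{-\beta}s^q,\theta^{-\alpha}s^p,z)
\end{equation*}
is a nonzero binary form of degree $N$, and $g(s,s+\xi)=\widehat G(s,0,\xi)$. If $\ord(G)\leq0$, then $g=c(z-s)^N$. Here $c\neq0$ is the coefficient of $z^N$ in $G$, so it is rational. The coefficient of $z^{N-1}$ in $G$ is then a nonzero polynomial of weight $1$ in $x$ and $y$. Since $q\geq2$, we must have $p=\alpha=1$, and this coefficient is $c'y$ with $c'\in\Q$. But then $c'/\theta=-Nc$, contrary to the irrationality of $\theta$.
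\end{proof}

\section{The auxiliary polynomial}

Let $\cS_\theta(X)$ be the set of pairs in $\cS(X)$ with $s\geq X$ and $u=\phi(k/s^w)$. At a point $(x,y,z)$ with $xyk\neq0$, define the {\it multiplicity} of a polynomial $G$ to be the order of vanishing of
\begin{equation}\label{eqleaf}
G(\lambda^qx,\lambda^py,\lambda z+\eta)
\end{equation}
at $(\lambda,\eta)=(1,0)$. This is the order of vanishing of $G$ on the surface through the point on which $u$ is constant. Note that $k$ and $z$ are local coordinates on that surface. We prove the following theorem.

\begin{theorem}\label{thaux}
Fix $0<\epsilon<1/2$ and $C_1\geq1$, and set $\nu=1/w+\epsilon$. There exist integers $A,E\geq4$ with the following property. Let $X$ be sufficiently large, let $E^2\leq\rho\leq X^{C_1}$, and let $\xi_0\in[0,1]$. Let $\cC$ be the set of $(x,y,z)\in\cS_\theta(X)\times\Z$ with
\begin{equation}\label{eqcell}
X^{\rho+2}\leq s\leq X^{\rho+\rho/E},\qquad|\xi-\xi_0|\leq X^{-\nu}.
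\end{equation}
Set $D=\lceil A\rho\rceil$. Then there is a nonzero $G\in\Z[x,y,z]$, of order at most $E$ and weight at most $2D$, having multiplicity at least $\epsilon D/4$ at every point of $\cC$.
\end{theorem}

In \S4.1, we choose the polynomials from which $G$ is built and bound their Taylor coefficients. In \S4.2, we apply the box principle.

The parameters are chosen in the following order. Set $r=c_0(C_1+1)+2$ and $\mu=r+\nu$. Take $A$ large in terms of $\epsilon$, then $E\geq\mu^2(A+1)^2$, and finally $X$ large in terms of all of these. In this section, constants implied by $O(\cdot)$ depend only on $f$, and $o(D)$ denotes a quantity which is $O(D/\log X)$.

\subsection{Taylor coefficients}

Let $\cT(D):=\{(i,l)\in\Z_{\geq0}^2:wi+l\leq D\}$. This set has $D^2/(2w)+O(D)$ elements, and the means of $i$ and $l$ on it are $D/(3w)+O(1)$ and $D/3+O(1)$. Consider the polynomials
\begin{equation}\label{eqcolumns}
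P=x^{j_1}y^{j_2}f^i\Psi_l\qquad\bigl(j_1<2p,\ \ qj_1+pj_2\leq E-w,\ \ (i,l)\in\cT(D)\bigr).
\end{equation}
They have order at most $E$ and weight at most $D+E\leq2D$. They are linearly independent, because $\Psi_l$ is monic of degree $l$ in $z$ and $f$ is monic of degree $2p$ in $x$. Their number is
\begin{equation}\label{eqnumber}
N=(2E+O(1))\,\#\cT(D).
\end{equation}

Introduce coordinates $\tau$, $\kappa$, and $\zeta$ by
\begin{equation*}
s=X/\tau,\qquad k=4X\kappa,\qquad\xi=\xi_0+X^r\zeta.
\end{equation*}
If $G$ is a real combination of the polynomials \eqref{eqcolumns}, then
\begin{equation*}
\tau^E\widehat G=\sum_{t,i,l\geq0}g_{til}\,\tau^t\kappa^i\zeta^l
\end{equation*}
is holomorphic on the closed unit polydisc, and the $g_{til}$ are real. Considering the weight and the degree in $z$, we see that $g_{til}=0$ unless $wi+l\leq D+t$ and $l\leq D$.

\begin{lemma}\label{lemcoeff}
For $P$ as in \eqref{eqcolumns}, all the Taylor coefficients of $\tau^E\widehat P$ are bounded in absolute value by $M_P:=4^DX^{2E+i+rl}$.
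\end{lemma}
\begin{proof}
When $|\tau|=|\kappa|=|\zeta|=1$, we have $|x|\leq(cX)^q$, $|y|\leq(cX)^p$, and $|z|\leq2X^r$, for a constant $c$ depending on $f$. Since $2D\leq X^{C_1+1}$, Proposition \ref{proppsi} gives $|\psi_j|\leq X^{rj}$ for $j\leq D$. Hence $|\Psi_l|\leq(3X^r)^l$ and $|P|\leq(cX)^E(4X)^i(3X^r)^l\leq M_P$. The lemma follows from Cauchy's inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{thaux}}

Set $W=2E\rho+\mu D/3$, so that $W\leq3E\rho$. Call a triple $(t,i,l)$ {\it relevant} if $t\rho+l\mu<W$ and $wi+l\leq D+t$. For such a triple, $t\leq3E$ and $(i,l)\in\cT(D+3E)$. There are thus $O(N)$ relevant triples. Let $\Phi$ be the sum of $W-t\rho-l\mu$ over all of them. Summing first over $t$, we find that
\begin{equation*}
\Phi\leq\frac1{2\rho}\sum_{(i,l)\in\cT(D+3E)}(W+\rho-l\mu)^2.
\end{equation*}
On $\cT(D+3E)$, the quantity $W+\rho-l\mu$ has mean $(2E+1)\rho+O(\mu E)=2E\rho+O(\rho)$. Its variance is $O(\mu^2D^2)=O(E\rho^2)$, by the choice of $E$. Also $\#\cT(D+3E)=(1+O(1/E))\#\cT(D)$, since $D\geq E^2$. Combining these with \eqref{eqnumber} yields
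\begin{equation}\label{eqPhi}
\Phi/N\leq E\rho+O(\rho).
\end{equation}

Define $B$ by $\log_XB=1+N^{-1}(\Phi+\sum_P\log_XM_P)$. By \eqref{eqPhi}, we have
\begin{equation}\label{eqB}
\log_XB\leq E\rho+\frac D{3w}+\frac{rD}3+O(\rho)+o(D).
\end{equation}
Consider the combinations $\sum c_PP$ with integers $0\leq c_P\leq B/M_P$. There are at least $\prod_P(B/M_P)=X^{N+\Phi}$ of them. By Lemma \ref{lemcoeff}, their Taylor coefficients lie in $[-NB,NB]$. For each relevant triple, divide this interval into $\lceil X^{W-t\rho-l\mu}\rceil$ equal parts. This produces at most $2^{O(N)}X^\Phi$ boxes, so two of the combinations fall in the same box. Their difference $G$ is nonzero, and
\begin{equation}\label{eqsmallcoeff}
|g_{til}|\leq2NB\,X^{t\rho+l\mu-W}
\end{equation}
for every relevant triple. For all other triples, \eqref{eqsmallcoeff} holds trivially.

Now let $(x,y,z)\in\cC$, and let $\lambda$ and $\eta$ be complex numbers with $|\lambda-1|,|\eta|\leq1/X$. The point at which $G$ is evaluated in \eqref{eqleaf} has the same value of $u$, while $(s,k,\xi)$ is replaced by $(\lambda s,\lambda^wk,\lambda\xi+\eta)$. By \eqref{eqcell}, its coordinates satisfy
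\begin{equation*}
X^{-\rho-\rho/E}\leq|\tau|\leq\tfrac12X^{-\rho},\qquad|\kappa|\leq\tfrac12,\qquad|\zeta|\leq2X^{-\mu}.
\end{equation*}
Summing the Taylor series with the help of \eqref{eqsmallcoeff}, we see that $|G|\leq2^{D+4}NB\,X^{E\rho+\rho-W}$ at this point. By \eqref{eqB}, the logarithm of this bound to the base $X$ is at most
\begin{equation*}
2E\rho+\frac D{3w}+\frac{rD}3-W+O(\rho)+o(D)=-\frac{\epsilon D}3+O(\rho)+o(D).
\end{equation*}
Since $\rho\leq D/A$, this is at most $-\epsilon D/4$ for large $A$ and $X$.

The expression \eqref{eqleaf} is a polynomial in $\lambda-1$ and $\eta$ with integer coefficients. By Cauchy's inequalities, a coefficient of total degree $j$ has absolute value at most $X^{j-\epsilon D/4}$. It therefore vanishes if $j<\epsilon D/4$, as required. $\Box$

\section{A zero estimate}

In this section, we show that a polynomial of bounded order cannot have high multiplicity at many points.

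\begin{theorem}\label{thzero}
Given an integer $E\geq1$ and $0<\gamma\leq1$, there is an effectively computable $M$ with the following property. Let $D\geq M$ be an integer, and let $G\in\Q[x,y,z]$ be nonzero, of order at most $E$ and weight at most $D$. Suppose that $G$ has multiplicity at least $\gamma D$ at each point of a set on which $xyk\neq0$, and on which both $k$ and $u$ are injective. Then this set has at most $M$ elements.
\end{theorem}

We reduce this to the following case of Dyson's lemma.

\begin{lemma}[\cite{Bom,EV}]\label{lemdyson}
Let $P\in\C[k,u]$ be nonzero, of degree at most $d_1$ in $k$ and at most $d_2$ in $u$, where $d_1\geq d_2\geq1$. Let $0<\iota\leq1$. Suppose that there are $J$ points, with distinct $k$-coordinates and distinct $u$-coordinates, at which $\partial_k^i\partial_u^jP$ vanishes whenever $i/d_1+j/d_2<\iota$. Then $J\iota^2/2\leq1+Jd_2/d_1$.
\end{lemma}

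\begin{proof}[Proof of Theorem \ref{thzero}]
Constants in this proof depend on $E$ and $\gamma$. Write $G=G_0(f)G_1\cdots G_h$, where $G_1,\ldots,G_h$ are irreducible over $\Q$ and not in $\Q[f]$. Lemma \ref{lemorder} implies that $h\leq E$. Since the values of $k$ are distinct, $G_0(f)$ has multiplicity at least $\gamma D/2$ at no more than $2/\gamma$ of the points. At each of the others, some $G_i$ with $i\geq1$ has multiplicity at least $\gamma D/(2E)$. After decreasing $\gamma$, we may therefore assume that $G$ is irreducible.

First, we eliminate $z$. Set $T=\lceil\gamma D\rceil$. Consider one of the points, with coordinates $(k_0,u_0,z_0)$. Near it, polynomials in $x$ and $y$ are power series in $k-k_0$ and $u-u_0$. Let $v$ be the monomial valuation on such series with $v(k-k_0)=1$ and $v(u-u_0)=T$. By hypothesis, the coefficient of $(z-z_0)^l$ in $G$ has valuation at least $T-l$.

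Let $e=\deg_zG$, so that $e\leq D$. If $e\geq1$, let $R\in\Q[x,y]$ be the resultant of $G$ and $\partial_zG$ with respect to $z$. It is nonzero, as $G$ is irreducible. If $e=0$, let $R=G$ and redefine $e$ to be $1$. We claim that
\begin{equation}\label{eqR}
{\rm weight}(R)\leq2eD,\qquad\ord(R)\leq2eE,\qquad v(R)\gg eT.
\end{equation}
This is clear when $R=G$. Otherwise, $R$ is a Sylvester determinant of size $2e-1$, which gives the first bound. The resultant is unchanged by translation of $z$. Computing it in the variable $\xi=z-s$, where all entries have order at most $E$, gives the second bound. In the variable $z-z_0$, the entries of the column belonging to $(z-z_0)^l$ have valuation at least $\max(T-1-l,0)$. Hence $v(R)\gg T\min(e,T)\gg eT$.

Next, we pass to a polynomial in $k$ and $u$. Let
\begin{equation*}
R^*(x,y):=\prod_{\omega^w=1}R(\omega^qx,\omega^py)\in\Q[x,y].
\end{equation*}
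This polynomial has order at most $2ewE$, and the weights of its monomials are multiples of $w$. Its part of weight $wj$, where $j\leq2eD$, has the form
\begin{equation*}
R_j(x^p,y^q)=k^jR_j(u,1)/F(u,1)^j
\end{equation*}
for a rational binary form $R_j$ of degree $2j$. If $R_j(u,1)$ vanishes to order $j'$ at $\theta$, then this part has order $w(j-j')$. Therefore $j'\geq j-2eE$. As $F$ is irreducible, it follows that
\begin{equation*}
P(k,u):=F(u,1)^{2eE}R^*
\end{equation*}
is a nonzero polynomial, of degree at most $d_1=2eD$ in $k$ and at most $d_2=4eE$ in $u$.

At each of our points, $v(P)\geq v(R)$. By \eqref{eqR}, every monomial $(k-k_0)^i(u-u_0)^j$ occurring in $P$ has $i+Tj\gg eT$. Thus $i/d_1+j/d_2\geq\iota$, for some $0<\iota\leq1$ depending only on $E$ and $\gamma$. If $D$ is large, then $d_2/d_1=2E/D\leq\iota^2/4$, and Lemma \ref{lemdyson} bounds the number of points by $4/\iota^2$.
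\end{proof}

\section{Solutions of large height}

We now prove Theorem \ref{thlarge}. Two further inputs are needed. The first is the case $K=\Q$ of \cite[Theorem 2.2]{BEG}, which is proved by Baker's method.

\begin{proposition}[\cite{BEG}]\label{propbaker}
Let $g\in\Z[y]$ have degree $n\geq3$, no multiple roots, and coefficients bounded by $H$ in absolute value. If $g(y)$ is a square for a positive integer $y$, then $\log y\leq(4n)^{212n^4}H^{50n^4}$.
\end{proposition}

The second deals with solutions having the same value of $k$.

\begin{lemma}\label{lemsamek}
Let $F$ be as in {\rm \S3}, let $X$ be large, and let $Y\geq X^2$. For each $k$, there are $O_\epsilon(X^\epsilon)$ pairs in $\cS_\theta(X)$ with $f(x,y)=k$ and $Y\leq y\leq Y^{3/2}$.
\end{lemma}
\begin{proof}
The algebraic integer $x^p-\theta'y^q$ has norm $k$, so it generates one of $O_\epsilon(X^\epsilon)$ ideals of $\Q(\theta)$. By \eqref{eqnear}, it equals $(\theta-\theta')y^q(1+O(XY^{-4}))$. The positive units fall into $q$ classes modulo $q$th powers. It is thus enough to show that two solutions coincide if the ratio of their algebraic integers is $\eta^q$, for a positive unit $\eta$.

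Let their $y$-coordinates be $y_1\geq y_2$. Then $\eta=(y_1/y_2)(1+O(XY^{-4}))$, and the conjugate of $\eta$ is $O(1)$. Hence the algebraic integer $y_1-\eta y_2$ has norm $O(y_1^2XY^{-4})=O(1/X)$, and must be zero. So $\eta$ is rational. This forces $\eta=1$, and the solutions coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thlarge}]
By \eqref{eqnear}, we need only consider irreducible forms $F=f_0U^2+f_1UV+f_2V^2$, and we may take $f_0>0$. The identity
\begin{equation*}
f_0^{2p-1}f(x,y)=(f_0x)^{2p}+f_0^{p-1}f_1(f_0x)^py^q+f_0^{2p-1}f_2y^{2q}
\end{equation*}
reduces us to the case $f_0=1$. Every solution of $f=k$ then satisfies
\begin{equation*}
(2x^p+f_1y^q)^2=(f_1^2-4f_2)y^{2q}+4k.
\end{equation*}
Proposition \ref{propbaker} shows that $\#\cS(X)$ is effectively bounded for bounded $X$. For large $X$, it gives a constant $C_1$ such that $\log s\leq X^{C_1}$ on $\cS_\theta(X)$, for each positive root $\theta$.

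We count primitive pairs first. Assume that $\epsilon<1/2$, and let $A$ and $E$ be as in Theorem \ref{thaux}. Let $M$ be given by Theorem \ref{thzero} with $\gamma=\epsilon/8$, and set $\rho_0=\max(E^2,M)$ and $C=p(\rho_0+3)$. For large $X$, a pair in $\cS(X)$ with $y>X^C$ belongs to some $\cS_\theta(X)$. It has $y\asymp s^p$, and so $s\geq X^{\rho_0+2}$.

Attach to this pair the integer $z=\lceil s\rceil$. The resulting triples are covered by $O(X^\nu\log X)$ sets of the form \eqref{eqcell}: we let $\rho$ run over the numbers $\rho_0(1+1/(2E))^j\leq X^{C_1}$, and $\xi_0$ over the multiples of $X^{-\nu}$ in $[0,1]$. For each such set, Theorem \ref{thaux} provides a polynomial $G$. Distinct primitive pairs have distinct values of $u$. Hence Theorem \ref{thzero}, with $2D$ in place of $D$, shows that the primitive pairs in the set give at most $M$ values of $k$. By Lemma \ref{lemsamek}, each value is taken $O(X^\epsilon)$ times. Therefore, for all $X\geq1$, there are $O(X^{1/w+3\epsilon})$ primitive pairs in $\cS(X)$ with $y>X^C$.

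An arbitrary pair in $\cS(X)$ with $y>X^C$ is the dilate by some $\lambda$ of a primitive pair in $\cS(X/\lambda^w)$, whose second coordinate exceeds $(X/\lambda^w)^C$. The total number of pairs is thus
\begin{equation*}
\ll\sum_{\lambda\leq X^{1/w}}(X/\lambda^w)^{1/w+3\epsilon}\ll X^{1/w+3\epsilon}.
\end{equation*}
Since $1/w=2/(mn)$ and $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Asymptotics for solutions and values}

We return to the general setting of the introduction, and prove the main results.

\vspace{2ex}
\begin{proof}[Proof of Theorem \ref{thmain}]
Let $\ell^\pm(y)$ be the length of the set $\{x>0:0<\pm f(x,y)\leq X\}$. This set is a union of $O(1)$ intervals, so it contains $\ell^\pm(y)+O(1)$ integers. By homogeneity, $X^{-1/m}\ell^\pm(y)$ is a fixed semialgebraic function of $y/X^{1/n}$. In particular, $\ell^\pm$ is piecewise monotone with $O(1)$ pieces.

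As a polynomial in $x$, $f$ has degree $m$ and constant leading coefficient. Along each cusp, $|\partial_xf|\asymp y^{n-n/m}$. Hence
\begin{equation}\label{eqlength}
\ell^\pm(y)\ll\min\bigl(X^{1/m},\,Xy^{-(n-n/m)}\bigr),\qquad\mbox{where }\ n-n/m\geq n/2\geq2.
\end{equation}
Set $Y=X^{2/n}$. By \eqref{eqlength}, the integral of $\ell^\pm$ over $[Y,\infty)$ is $O(Y)$. The solutions with $y\leq Y$ therefore contribute
\begin{equation*}
\int_0^Y\ell^\pm(y)\,dy+O(X^{1/m}+Y)=c^\pm X^{1/m+1/n}+O(X^{1/m}+X^{2/n})
\end{equation*}
to $N^\pm(X)$.

It remains to show that there are $O(X^{2/\sqrt{mn}+\epsilon})$ solutions with $y>Y$. For $d=2$, this follows from Theorems \ref{thpoly} and \ref{thlarge}. Suppose that $d\geq3$. For each real root $\theta$, there is a $\delta>0$ such that $|U-\theta V|\gg V^{1-d+\delta}$ for all integers $U$ and $V\geq1$ with $U\neq\theta V$, and both constants are effective. This is Liouville's theorem if $\theta$ has degree less than $d$, and Feldman's theorem \cite{Fel} otherwise. By \eqref{eqnear}, we have $y^{q\delta}\ll X$, and Theorem \ref{thpoly} suffices.
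\end{proof}

\begin{proof}[Proof of Corollary \ref{corvalues}]
The values of $ax^2-by^n$ with $xy=0$ contribute $O(X^{1/2})$, so we may assume that $x,y>0$. Set $Y_1=X^{1/n+1/12}$. By \eqref{eqlength} and the last paragraph of the previous proof, the number of solutions with $y>Y_1$ is
\begin{equation*}
O\bigl(X^{1/2+1/n-1/12}+X^{1/2}+X^{\sqrt{2/n}+\epsilon}\bigr).
\end{equation*}
Two distinct solutions with the same value of $k$ satisfy
\begin{equation*}
a(x_1-x_2)(x_1+x_2)=b(y_1^n-y_2^n)\neq0.
\end{equation*}
By the divisor bound, the number of such pairs with $y_1,y_2\leq Y_1$ is $O(Y_1^2X^\epsilon)$. This is $O(X^{1/2+1/n-1/12+\epsilon})$, because $n\geq4$. Hence the number of values of $k$ differs from $N^\pm(X)$ by $O(X^{1/2+1/n-\delta})$ for some $\delta>0$, and Theorem \ref{thmain} gives the result.
\end{proof}

\end{document}
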